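\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\ddelta}{\boldsymbol{\delta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Density points and a short proof of Keller's theorem\\ on taut $\cB$-free systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta$ be the indicator function of the integers without a divisor in a set $\cB\subseteq\N$. Keller proved that, for taut $\cB$, the orbit closure $X_\eta$ coincides with the support of the Mirsky measure and with the subshift $X_\varphi$ generated by all codings of the underlying group rotation. He also proved that $X_\eta$ is then hereditary whenever it is proximal. We give a short proof of these results, starting from the definition of tautness and using only the Davenport--Erd\H{o}s theorem and Kolmogorov's $0$-$1$-law. The main observation is that tautness makes every $\cB$-free number a density point of the set of $\cB$-free profinite integers. A union bound then replaces the sieve estimates of the earlier proof.
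\end{abstract}
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{MSC 2020 classification:} 37A44, 37B10, 11B05.}
\footnotetext{\emph{Keywords:} $\cB$-free subshift, taut set, Mirsky measure, density point, heredity.}}

\section{Introduction and results}

A set $\cB\subseteq\N=\{1,2,\dots\}$ splits the integers into its \emph{multiples} and the \emph{$\cB$-free numbers},
\[
\cM_\cB:=\bigcup_{b\in\cB}b\Z\qquad\text{and}\qquad\cF_\cB:=\Z\setminus\cM_\cB .
\]
The classical theory of these sets is the subject of \cite{Hall}. Their dynamical study began with Sarnak's lectures \cite{Sa} on the square-free case and was developed for general $\cB$ in \cite{BKKL,KKL}. One of its basic results is Keller's theorem \cite{Ke}, which says in particular that for taut $\cB$ every finite pattern that occurs in $\cF_\cB$ does so with positive frequency. This note gives a simpler proof of that theorem in its full form.

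\subsection{Tautness and density points}

We use the following notions and facts.
\begin{itemize}
\item $G:=\prod_p\Z_p$ is the ring of profinite integers; the letter $p$ always denotes a prime. It contains $\Z$ as a dense subring. Under the Haar probability measure $m$, the coordinates $x_p$ of $x\in G$ are independent. We write $m(A\mid C):=m(A\cap C)/m(C)$.

\item $v_p(x)\in\{0,1,\dots,\infty\}$ is the valuation of $x_p$. A \emph{divisor} of $x\in G$ is a number $d\in\N$ with $x\in dG$, that is, with $v_p(d)\leqslant v_p(x)$ for all $p$. A coset of $dG$ is open and closed, has measure $1/d$, and depends only on the coordinates $x_p$ with $p\mid d$. The cosets $x+N!\,G$ form a neighbourhood base at $x$.

\item The \emph{window} is the closed set
\[
W:=\{x\in G: x\text{ has no divisor in }\cB\},
\]
so that $W\cap\Z=\cF_\cB$.

\item The \emph{logarithmic density} of $S\subseteq\Z$ is $\ddelta(S):=\lim_{n\to\infty}\frac1{\log n}\sum_{k\in S,\,1\leqslant k\leqslant n}\frac1k$, if the limit exists. The Davenport--Erd\H{o}s theorem \cite{DE1,DE2} states that for every $\cA\subseteq\N$ the density $\ddelta(\cM_\cA)$ exists and equals $\lim_{K\to\infty}\ddelta(\cM_{\cA\cap[1,K]})$. For finite unions of residue classes, density and Haar measure agree, so the theorem can be written as
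\begin{equation}\label{eq:DE}
\ddelta(\cM_\cA)=m\Big(\bigcup_{a\in\cA}aG\Big).
\end{equation}

\item $\cB$ is \emph{taut} if $\ddelta(\cM_{\cB\setminus\{b\}})<\ddelta(\cM_\cB)$ for all $b\in\cB$. By \eqref{eq:DE} this means that for all $b\in\cB$
\begin{equation}\label{eq:taut}
m(T_b)>0,\quad\text{where}\quad T_b:=bG\setminus\bigcup_{b'\in\cB\setminus\{b\}}b'G .
\end{equation}
\end{itemize}

Call $g\in G$ a \emph{density point} of $W$ if $m(W\mid g+N!\,G)\to1$ as $N\to\infty$. Our proof rests on the following statement, which is proved in Section~\ref{sec:density}.

\begin{theorem}\label{theo:density}
Let $\cB$ be taut. If $g\in W$ has only finitely many divisors, for instance if $g$ is a non-zero $\cB$-free integer, then $g$ is a density point of $W$.
\end{theorem}

\subsection{Consequences for the $\cB$-free subshift}

Define the \emph{coding map} $\varphi:G\to\{0,1\}^\Z$ by $\varphi(x)(i):=1_W(x+i)$. Then $\eta:=\varphi(0)$ is the indicator function of $\cF_\cB$, and $\varphi(\Z)$ is its orbit under the shift. Put
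\[
X_\eta:=\overline{\varphi(\Z)},\qquad X_\varphi:=\overline{\varphi(G)},\qquad \nu_\eta:=m\circ\varphi^{-1}.
\]
The \emph{Mirsky measure} $\nu_\eta$ records the frequencies of blocks in $\eta$ (Lemma~\ref{lemma:frequency}). A subshift $X\subseteq\{0,1\}^\Z$ is \emph{hereditary} if it contains, with any $z$, all $0$-$1$-sequences $y\leqslant z$.

In \cite{KKL,Ke} the coding map is defined on the closure $H$ of the image of $\Z$ in $\prod_{b\in\cB}\Z/b\Z$. This leads to the same $X_\varphi$ and $\nu_\eta$. Indeed, reduction modulo all $b\in\cB$ is a continuous homomorphism of $G$ onto $H$, so it carries $m$ to the Haar measure of $H$, and composing it with the coding map on $H$ gives our $\varphi$.

We shall prove the following two results, which comprise Theorems 2, 3 and 4 of \cite{Ke}.

\begin{theorem}[Keller]\label{theo:main}
For every taut set $\cB\subseteq\N$ one has $\supp(\nu_\eta)=X_\eta=X_\varphi$.
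\end{theorem}

\begin{theorem}[Keller]\label{theo:heredity}
If a taut set $\cB\subseteq\N$ has an infinite pairwise coprime subset, then $X_\eta$ is hereditary.
\end{theorem}

The closest earlier work is the following.
\begin{enumerate}[(A)]
\item Under the stronger hypothesis that $\cB$ has light tails, the conclusions were obtained in \cite[Thms.~D and G]{BKKL} and \cite[Prop.~2.2]{KKL}.

\item The only proof for taut sets that we know of is Keller's. It first establishes a dichotomy for Behrend sets, that is, sets $\cA\not\ni1$ with $\ddelta(\cM_\cA)=1$. This uses Behrend's inequality and a $0$-$1$-law, for which \cite{Ke} also contains an arithmetic proof due to Kasjan. The dichotomy is transferred to taut sets by means of their characterization in \cite{Hall}. It is then combined with a sieve inequality and a finiteness lemma \cite[Lemmas 5.18 and 5.14]{BKKL} to bound the frequency of a block from below. The equality $X_\eta=X_\varphi$ and heredity follow by inserting this bound into the proofs mentioned in (A).

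\item For taut $\cB$, every open set that meets $W$ does so in positive measure \cite[Thm.~A]{KKL}. An arithmetic counterpart, for $\cF_\cB$ in progressions through a $\cB$-free number, appears in \cite{BKLR}.
\end{enumerate}

The difficulty in passing from (C) to Theorem~\ref{theo:main} is that a block involves several translates of $W$ at once, and sets of positive measure need not intersect. In \cite{BKKL,Ke} a progression is fixed, and the intersection is estimated inside it by sieving. We let the progression shrink instead. By Theorem~\ref{theo:density} each translate then fills almost all of it, so no information on their joint distribution is needed. The argument uses neither Behrend sets nor any result from \cite{BKKL,Hall,KKL,Ke}.

\begin{remark}
Several ideas are borrowed, although all proofs are given in full.
\begin{enumerate}[a)]
\item Lemma~\ref{lemma:tail} is essentially one direction of \cite[Cor.~1]{Ke}, and the idea of using a $0$-$1$-law for it is Keller's. What shortens its proof here is the use of the sets $T_b$. The factorization of $b\in\cB$ into small and large primes also occurs in \cite[Lemma~3]{Ke}.
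\item Prescribing residues modulo primes larger than the block length, and erasing symbols by means of coprime elements of $\cB$, are devices from \cite[Sect.~5]{BKKL} and \cite{Ke2}. Our proof of Theorem~\ref{theo:heredity} contains a short proof that $X_\varphi$ is hereditary, which is \cite[Cor.~1]{Ke2}.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{theo:density}}\label{sec:density}

For $q,N\in\N$ let
\[
R_N(q):=\{x\in G: x\text{ has a divisor $c>1$ with $qc\in\cB$ and $\gcd(c,N!)=1$}\}.
\]
These open sets decrease with $N$, and $R_N(q)$ depends only on the coordinates $x_p$ with $p>N$. Thus $\bigcap_N R_N(q)$ is a tail event of a sequence of independent random variables. By Kolmogorov's $0$-$1$-law,
\begin{equation}\label{eq:01}
\lim_{N\to\infty}m(R_N(q))\in\{0,1\}.
\end{equation}

\begin{lemma}\label{lemma:tail}
If $\cB$ is taut, then $\lim_{N\to\infty}m(R_N(q))=0$ for every $q\in\N$.
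\end{lemma}

\begin{proof}
We may assume that $q$ divides some $b\in\cB$, as otherwise $R_N(q)$ is empty. Let $N\geqslant b$ and $x\in bG\cap R_N(q)$, and take $c$ as in the definition of $R_N(q)$. Since $c>1$ is coprime to $b$, the element $qc$ of $\cB$ divides $x$ and differs from $b$. Hence $R_N(q)$ is disjoint from $T_b$. By \eqref{eq:taut}, the limit in \eqref{eq:01} cannot be $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:density}]
As $g$ has finitely many divisors, all $v_p(g)$ are finite and only finitely many are non-zero. So we can take $N$ large enough that $v_p(g)<v_p(N!)$ for all $p\leqslant N$. Then every $x\in g+N!\,G$ satisfies $v_p(x)=v_p(g)$ for all $p\leqslant N$.

Suppose that $b\in\cB$ divides such an $x$ but does not divide $g$. Write $b=qc$, where $q$ collects the prime factors $\leqslant N$ and $c$ those $>N$. Then $q$ divides $g$. Therefore $c>1$, and $x\in R_N(q)$.

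The coset $g+N!\,G$ depends only on the coordinates with $p\leqslant N$, so it is independent of each $R_N(q)$. Consequently
\begin{equation}\label{eq:key}
m\big(\{x:\text{some $b\in\cB$ divides $x$ but not $g$}\}\ \big|\ g+N!\,G\big)\leqslant\sum_{q\mid g}m(R_N(q)).
\end{equation}
As $g\in W$, the set on the left is $G\setminus W$. The finite sum on the right tends to $0$ by Lemma~\ref{lemma:tail}.
\end{proof}

\begin{remark}
The following two complements are not needed in Section~\ref{sec:dynamics}.
\begin{enumerate}[a)]
\item Theorem~\ref{theo:density} has a converse. Suppose that no element of $\cB$ divides another one, and that every $\cB$-free $q\in\N$ is a density point of $W$. For such $q$ and $N\geqslant q$ the set $R_N(q)\cap(q+N!\,G)$ misses $W$, so $m(R_N(q))\to0$ by independence. Now let $b\in\cB$. Its proper divisors are $\cB$-free, and $R_N(b)=\emptyset$. Inequality \eqref{eq:key} used neither tautness nor $g\in W$, and for $g=b$ it gives $m(T_b\mid b+N!\,G)\to1$. Hence $\cB$ is taut.

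\item The dichotomy for Behrend sets \cite[Thm.~1]{Ke} also follows from \eqref{eq:01}. Let $1\notin\cB$. By \eqref{eq:DE}, $r_N:=m(R_N(1))$ is the logarithmic density of the multiples of $\{b\in\cB:\gcd(b,N!)=1\}$. Every $x\notin R_N(1)$ without a prime divisor $\leqslant N$ lies in $W$, so that
\[
(1-r_N)\prod_{p\leqslant N}\Big(1-\frac1p\Big)\leqslant m(W)\leqslant 1-r_N .
\]
If $\cB$ is Behrend, then $m(W)=0$ and $r_N=1$ for all $N$. Otherwise $r_N\to0$ by \eqref{eq:01}.
\end{enumerate}
\end{remark}

\section{Proof of Theorems~\ref{theo:main} and~\ref{theo:heredity}}\label{sec:dynamics}

We begin with the standard interpretation of $\nu_\eta$ (compare \cite[Prop.~E]{BKKL}). It holds for every $\cB$.

\begin{lemma}\label{lemma:frequency}
Let $I\subseteq\Z$ be finite, $u\in\{0,1\}^I$ and $E:=\{x\in G:\varphi(x)|_I=u\}$. Then $\ddelta(E\cap\Z)=m(E)$. In particular, $\supp(\nu_\eta)\subseteq X_\eta$.
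\end{lemma}

\begin{proof}
Define $W_K$ and $E_K$ like $W$ and $E$, with $\cB\cap[1,K]$ in place of $\cB$. As $E_K$ is a union of cosets of $K!\,G$, we have $\ddelta(E_K\cap\Z)=m(E_K)$. The set $E\triangle E_K$ is covered by the translates $(W_K\setminus W)-i$, $i\in I$, and \eqref{eq:DE} gives
\[
\ddelta\big((W_K\setminus W)\cap\Z\big)=m(W_K\setminus W)\longrightarrow0\qquad(K\to\infty).
\]
Since $\ddelta$ and $m$ are translation invariant, the first claim follows on letting $K\to\infty$. It shows that each block of positive $\nu_\eta$-measure occurs in $\eta$, which is the second claim.
\end{proof}

The next lemma moves an arbitrary point of $G$ to one where Theorem~\ref{theo:density} can be applied.

\begin{lemma}\label{lemma:move}
Let $F\subseteq\Z$ be finite and let $U$ be a neighbourhood of $h\in G$. There is $g\in U$ such that, for every $i\in F$, the point $g+i$ has only finitely many divisors and all of them divide $h+i$.
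\end{lemma}

\begin{proof}
Choose $n>\card F$ with $h+n!\,G\subseteq U$. For $p>n$ choose $g_p$ in a residue class modulo $p$ that misses $-F$. Then $v_p(g+i)=0$ for all $i\in F$. For $p\leqslant n$ put $g_p:=h_p+p^k$, where $k\in\N$ exceeds $v_p(n!)$ and all finite values among the $v_p(h+i)$, $i\in F$. Then $v_p(g+i)=\min\{k,v_p(h+i)\}$ for all $i\in F$. This proves the claim on divisors, and $g\in h+n!\,G\subseteq U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lemma:frequency} and the definitions, $\supp(\nu_\eta)\subseteq X_\eta\subseteq X_\varphi$. The support is closed, so it remains to show that it contains $\varphi(h)$ for every $h\in G$. In other words, for each finite $I\subseteq\Z$ the set
\[
E:=\{x\in G:\varphi(x)|_I=\varphi(h)|_I\}
\]
must have positive measure. Put
\[
F:=\{i\in I:h+i\in W\},\qquad U:=\{x\in G:x+j\notin W\text{ for all }j\in I\setminus F\}.
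\]
As $W$ is closed, $U$ is an open neighbourhood of $h$. Take $g\in U$ from Lemma~\ref{lemma:move}. For each $i\in F$ the point $g+i$ belongs to $W$ and has finitely many divisors, so it is a density point of $W$ by Theorem~\ref{theo:density}. For large $N$ we have $g+N!\,G\subseteq U$, and hence
\[
m(G\setminus E\mid g+N!\,G)\leqslant\sum_{i\in F}m(G\setminus W\mid g+i+N!\,G)\longrightarrow0\qquad(N\to\infty).
\]
Thus $m(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:heredity}]
By Theorem~\ref{theo:main} it suffices to show that $X_\varphi$ is hereditary. Let $y\leqslant z\in X_\varphi$ and $I=\{-n,\dots,n\}$. Choose $h\in G$ with $\varphi(h)|_I=z|_I$, and let $J:=\{j\in I:y(j)=0\}$. Only finitely many members of a pairwise coprime set have a prime factor $\leqslant2n$, so there are pairwise coprime $b_j\in\cB$, $j\in J$, without such a factor. Define $g\in G$ by
\[
g_p:=\begin{cases}-j&\text{if $p\mid b_j$ for some $j\in J$},\\ h_p&\text{otherwise.}\end{cases}
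\]
For $j\in J$ the number $b_j$ divides $g+j$, so $g+j\notin W$. For $i\in I\setminus J$ we have $h+i\in W$. If $p\mid b_j$, then $v_p(g+i)=v_p(i-j)=0$, because $0<|i-j|\leqslant2n<p$. All other coordinates are unchanged, so each divisor of $g+i$ divides $h+i$, and $g+i\in W$. Therefore $\varphi(g)|_I=y|_I$. Since $n$ was arbitrary, $y\in X_\varphi$.
\end{proof}

\begin{remark}
It follows that, for taut $\cB$, the subshift $X_\eta$ is hereditary as soon as it contains the zero sequence. This covers the proximal case, in which that sequence forms the only minimal subset. Indeed, the case $1\in\cB$ is trivial. If $1\notin\cB$ and $\cB$ has no infinite pairwise coprime subset, let $P$ be the product of the elements of a maximal one. Every $b\in\cB$ shares a prime factor with $P$, so $1+P\Z\subseteq\cF_\cB$, and the zero sequence is not in $X_\eta$.
\end{remark}

\end{document}
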